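\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{New lower bounds for kissing numbers in dimensions $19$ and $21$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kissing number $\tau_d$ counts how many unit balls with disjoint interiors can be tangent to one unit ball in $\mathbb R^d$. We consider dimensions $19$ and $21$, where the published records come from the odd-sign construction of Cohn and Li. That construction joins a bulk of sparse vectors to a block of sign vectors taken from the Golay code, and the two do not touch. We use this gap to cut the block into pieces and deform each piece separately, which admits codewords that were previously too close together. In dimension $21$, fifteen diagonal deformations, indexed by lines of the projective plane of order four, admit $3840$ of the $4096$ codewords instead of $2048$. In dimension $19$, we take a hyperplane section of the $20$-dimensional bulk and move fourteen pieces of the block into it at different heights. We obtain $\tau_{19}\geq12276$ and $\tau_{21}\geq31560$, improving the bounds $11948$ and $29768$. Both configurations are explicit, and the proofs require no computer.
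\end{abstract}

\begin{IEEEkeywords}
Kissing number, Golay code, odd-sign construction, projective plane, spherical code.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Unit vectors in $\mathbb R^d$ form a kissing configuration if no two of them have inner product greater than $\frac12$. Such vectors mark the points at which unit balls with disjoint interiors can touch the unit ball, and the maximum number of them is the kissing number $\tau_d$. Beyond the plane, $\tau_d$ has been determined only for $d=3,4,8,24$~\cite{SW,Musin,Levenshtein,OS}.

For decades, most lower bounds in the other dimensions came from the lattices and codes studied by Leech and Sloane~\cite{Leech,LeechSloane}. Many of these records have recently been broken. Below dimension $16$ there are new configurations of Ganzhinov~\cite{Ganzhinov}, of Bianchi, Kwon, Pappu, and Zou~\cite{BKPZ}, and of Takhanov, Assylbekov, and Yun~\cite{TAY}. Above dimension $24$ there are those of Takhanov and Yun~\cite{TY}, Yang et al.~\cite{Yang}, Lin~\cite{Lin}, and Kamenetsky~\cite{Kamenetsky}.

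Between dimensions $16$ and $24$, Leech's bounds of 1967 stood until Cohn and Li~\cite{CohnLi} improved them for $17\leq d\leq21$. By reversing a sign parity in Leech's configurations, they opened holes indexed by words of the Golay code. This raised the bound in dimension $19$ from $10668$ to $11692$, and in dimension $21$ from $27720$ to $29768$. Ho~\cite{Ho} reached $11948$ in dimension $19$ by filling a larger set of the same holes. We also recall an informal announcement of $\tau_{21}\geq30779$, for which we can give neither a reference nor the method. The upper bounds listed in~\cite{CohnLi} are $\tau_{19}\leq24417$ and $\tau_{21}\leq53524$.

We improve the lower bounds in these two dimensions using an idea that Takhanov and Yun~\cite{TY} developed for dimensions $25$--$31$. They observed that a configuration obtained by Leech lifting splits into a bulk and a block with no contacts between them, so that the block can be moved to make room for further points. They mostly move it by rotations, and in dimension $25$ by a diagonal map that preserves the norms of its vectors. A related motion of a whole layer was later used in~\cite{Yang}.

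The Cohn--Li configurations in dimensions $19$--$21$ split in the same way. The bulk consists of vectors with two or eight nonzero coordinates, and the block consists of vectors $(\pm1,\ldots,\pm1)/\sqrt d$. Inner products between the two are at most $6/\sqrt{8d}<\frac12$. What limits the block is its own geometry: two of its sign patterns must differ in at least $d/4$ places. We relax this restriction by applying \emph{different} deformations to different cosets of a subcode. The result is
\begin{equation}
  \tau_{19}\geq12276,\qquad \tau_{21}\geq31560.
  \label{eq:main}
\end{equation}
These bounds exceed those of~\cite{Ho} and~\cite{CohnLi} by $328$ and $1792$ points, respectively. The second also exceeds the announced value mentioned above.

In dimension $21$, the coordinates are the points of the projective plane of order four, and two codewords are too close exactly when they differ on a line. We shrink each sign vector on one line and stretch it elsewhere. For a suitable choice of lines, each vector is left with only one conflict, and all the conflicts involve a subcode of index $16$, which we discard.

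In dimension $19$, we intersect the $20$-dimensional bulk with a hyperplane that is not a coordinate hyperplane. After giving up $184$ vectors of this section, we can fit $1792$ deformed sign vectors into it.

Two further ingredients have precedents. Vectors with sixteen entries $\pm\frac23$ are used by Cohn and Li in dimensions $17$ and $18$. Ho also selects codewords through a quotient of order $16$, although he does not move the vectors.

\section{Odd-sign configurations and diagonal block deformations}
\label{sec:odd}

It is convenient to work at squared norm $8$. Call a finite family of vectors \emph{admissible} if every member has squared norm at least $8$ and any two members have inner product at most $4$. After normalization these inner products are at most $\frac12$. Thus an admissible family of $N$ vectors in $\mathbb R^d$ proves $\tau_d\geq N$.

Let $\mathcal G$ be the extended binary Golay code. We view its words as subsets of a $24$-element set $\Omega$, with symmetric difference as addition. Words of size $8$ are called octads. We use the following standard facts~\cite[Chs.~10 and~11]{CS}.
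\begin{itemize}
\item[(G1)] The code $\mathcal G$ is linear and has $4096$ words, of sizes $0,8,12,16,24$. Any two words meet in an even number of points. Distinct octads share at most four points.
\item[(G2)] A three-element set $\Delta$ is disjoint from $210$ octads and contained in $21$ octads. Removing $\Delta$ from the latter gives the lines of a projective plane on $\Omega\setminus\Delta$ isomorphic to $\operatorname{PG}(2,4)$.
\item[(G3)] An octad $O$ is disjoint from $30$ octads. Each two-element subset of $O$ is the intersection of $O$ with exactly $16$ octads, and each four-element subset with exactly $4$.
\end{itemize}

\begin{lemma}[Odd-sign bulk~\cite{CohnLi}]
\label{lem:bulk}
For $P\subset\Omega$, let $B(P)\subset\mathbb R^P$ consist of the vectors $\pm2e_i\pm2e_j$ with $i\neq j$, together with the \emph{octad vectors}: those equal to $\pm1$ on an octad contained in $P$, with an odd number of minus signs, and to $0$ elsewhere. Then $B(P)$ is admissible.
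\end{lemma}

\begin{proof}
All squared norms equal $8$. Two octad vectors either share at most four nonzero positions, or have the same support and differ in at least two signs. A vector $\pm2e_i\pm2e_j$ has inner product at most $4$ with any other vector of either kind.
\end{proof}

For $c\in\mathcal G$, let $\sigma(c)\in\{\pm1\}^P$ have its minus signs on $c\cap P$. Since $c$ meets every octad evenly, we have the following \emph{parity rule}: an octad vector and $\sigma(c)$ have opposite signs in at least one position of the octad. Hence, for $n=|P|\geq19$,
\begin{equation}
  \sqrt{\frac8n}\;u^\top\sigma(c)\leq6\sqrt{\frac8n}<4
  \qquad(u\in B(P),\ c\in\mathcal G).
  \label{eq:slack}
\end{equation}
Cohn and Li adjoin the vectors $\sqrt{8/n}\,\sigma(c)$ for a set of words whose distances on $P$ are at least $n/4$. The strict inequality in~\eqref{eq:slack} is what allows us to deform these vectors. The next lemma shows that shrinking a sign vector on a set that meets the octads evenly does not weaken the parity rule.

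\begin{lemma}
\label{lem:diagonal}
Let $0\leq b\leq a$, and put $y_i=b$ for $i$ in a set $D$ and $y_i=a$ otherwise. Suppose that $|A\cap D|$ is even and that the signs $\eta_i\in\{\pm1\}$, $i\in A$, are not all positive. Then
\[
  \sum_{i\in A}\eta_iy_i\leq(|A|-2)\,a.
\]
\end{lemma}

\begin{proof}
This is clear if $A\cap D=\varnothing$. Otherwise $|A\cap D|\geq2$, so $\sum_{i\in A}y_i\leq(|A|-2)a+2b$, and a negative sign lowers the sum by at least $2b$.
\end{proof}

\section{The case of $d=21$}
\label{sec:d21}

Fix a three-element set $\Delta\subset\Omega$ and identify $P=\Omega\setminus\Delta$ with $\operatorname{PG}(2,4)$ by (G2). The bulk is $B_{21}=B(P)$, of size
\[
  |B_{21}|=4\binom{21}{2}+128\cdot210=27720.
\]
Let $\mathcal D=\{c\cap P\mid c\in\mathcal G\}$, and use the notation $\sigma(c)$ also for $c\in\mathcal D$. By (G1) and (G2), the linear code $\mathcal D$ has $4096$ words, its nonzero words have size at least $5$, and its words of size $5$ are the lines. Two undeformed sign vectors that differ on a line have cosine $\frac{11}{21}$, just above $\frac12$.

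\subsection{The deformation}

Put
\[
  t=\frac23-\sqrt{\frac8{45}},\qquad\text{so that}\qquad 0.24<t<0.25.
\]
For a line $\ell$, let $Q_\ell$ be the diagonal matrix with entries $\frac23-t$ on $\ell$ and $\frac23$ off $\ell$.

\begin{lemma}
\label{lem:d21-products}
Let $c,c'\in\mathcal D$ be distinct, and let $\ell,\ell'$ be lines.
\begin{enumerate}
\item[(i)] The vector $Q_\ell\sigma(c)$ has squared norm $8$ and has inner product at most $4$ with every vector of $B_{21}$.
\item[(ii)] If $|c+c'|\geq6$, or if $c+c'$, $\ell$, $\ell'$ are three distinct lines, then
$\bigl(Q_\ell\sigma(c)\bigr)^\top Q_{\ell'}\sigma(c')<4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The squared norm is $16\cdot\frac49+5\cdot\frac8{45}=8$. The inner product with $\pm2e_i\pm2e_j$ is at most $\frac83$. An octad contained in $P$ meets the octad $\ell\cup\Delta$ evenly, and so meets $\ell$ evenly. By the parity rule and Lemma~\ref{lem:diagonal} with $D=\ell$, the inner product with an octad vector is at most $6\cdot\frac23=4$.

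(ii) Write $g=c+c'$ and $w=|g|$. For $A\subset P$, put
\[
  \chi(A)=\sum_{i\in A}\sigma(c)_i\sigma(c')_i=|A|-2|A\cap g|.
\]
Expanding the two diagonal matrices shows that the inner product equals
\begin{equation}
  \Pi=\frac49(21-2w)-\frac{2t}3\bigl(\chi(\ell)+\chi(\ell')\bigr)+t^2\chi(\ell\cap\ell').
  \label{eq:d21-product}
\end{equation}
In every case $\chi(\ell\cap\ell')\leq5$.

If $w=5$, then any two of the lines $g,\ell,\ell'$ meet in one point. Thus $\chi(\ell)=\chi(\ell')=3$ and $\chi(\ell\cap\ell')\leq1$, which gives
\[
  \Pi\leq\frac{44}9-4t+t^2<\frac{44}9-0.96+0.0625<4.
\]

If $w=6$, then $g$ comes from an octad containing two points of $\Delta$. This octad shares at most four points with $\ell\cup\Delta$, so $|g\cap\ell|\leq2$ and $\chi(\ell)\geq1$. The same holds for $\ell'$. Since $t<\frac4{15}$,
\[
  \Pi\leq4-\frac43t+5t^2<4.
\]

If $w\geq7$, then $g+\ell$ is a nonzero word of $\mathcal D$ of size $w+\chi(\ell)$. Hence $\chi(\ell)\geq5-w$, and likewise for $\ell'$. For $w=7$ this improves to $\chi(\ell),\chi(\ell')\geq-1$, because both numbers are odd, and so
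\[
  \Pi\leq\frac{28}9+\frac13+\frac5{16}<4.
\]
For $w\geq8$ we obtain
\[
  \Pi\leq\frac49(21-2w)+\frac{w-5}3+\frac5{16}\leq\frac{20}9+1+\frac5{16}<4.\qedhere
\]
\end{proof}

\subsection{The choice of lines}

It remains to assign lines to as many codewords as possible so that Lemma~\ref{lem:d21-products}(ii) applies to every pair. We do this with an additive map. Write $\mathbb F_4=\{0,1,\omega,\omega^2\}$.

\begin{lemma}
\label{lem:d21-map}
There is an additive map $\varphi\colon\mathcal D\to\mathbb F_4^2$ that sends the set of lines onto $\mathbb F_4^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Label the twelve points on the sides of the coordinate triangle as follows, where $\lambda\in\mathbb F_4\setminus\{0\}$:
\[
\begin{aligned}
  (1:0:0)&\mapsto(1,0), & (0:1:0)&\mapsto(\omega,0), & (0:0:1)&\mapsto(\omega^2,0),\\
  (1:\lambda:0)&\mapsto(0,\lambda),\quad & (0:1:\lambda)&\mapsto(0,\lambda),\quad & (\lambda:0:1)&\mapsto(0,\omega\lambda).
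\end{aligned}
\]
Label the other nine points by $(0,0)$. Let $\varphi(c)$ be the sum of the labels of the points of $c$. This map is additive, and we evaluate it on the three kinds of lines.

On a side of the triangle, the labels of the three points other than the vertices sum to zero. The labels of its two vertices sum to the label of the third vertex. The sides therefore give the three vectors $(\mu,0)$ with $\mu\neq0$.

A line through exactly one vertex has just one more point with nonzero label, which lies on the opposite side. These nine lines give all vectors $(\mu,\nu)$ with $\mu,\nu\neq0$.

A line through no vertex has an equation $a_1x_1+a_2x_2+a_3x_3=0$ with $a_1a_2a_3\neq0$. It meets each side once, and its image is
\[
  \left(0,\ \frac{a_1}{a_2}+\frac{a_2}{a_3}+\omega\frac{a_3}{a_1}\right).
\]
Three nonzero elements of $\mathbb F_4$ sum to zero only if they are $1,\omega,\omega^2$ in some order, in which case their product is $1$. The three summands above have product $\omega$, so the image is nonzero. Taking $(a_1,a_2,a_3)=(\lambda^2,\lambda,1)$ gives $(0,\omega\lambda)$, which accounts for the last three nonzero vectors.
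\end{proof}

For each nonzero $v\in\mathbb F_4^2$, fix a line $\ell(v)$ with $\varphi(\ell(v))=v$. Define the deformed block by
\begin{equation}
  M_{21}=\bigl\{Q_{\ell(\varphi(c))}\,\sigma(c)\bigm| c\in\mathcal D,\ \varphi(c)\neq0\bigr\}.
  \label{eq:d21-block}
\end{equation}
As $\varphi$ is onto, this family has $15\cdot256=3840$ members.

Suppose that two words $c,c'$ used in~\eqref{eq:d21-block} differ by a line. Then $\varphi(c)$, $\varphi(c')$, and $\varphi(c+c')$ are nonzero and sum to zero, so they are distinct. They are the images under $\varphi$ of the lines $\ell(\varphi(c))$, $\ell(\varphi(c'))$, and $c+c'$, so these lines are distinct too. Every other pair of words has $|c+c'|\geq6$. Lemma~\ref{lem:d21-products}(ii) therefore covers all pairs in $M_{21}$.

Together with Lemmas~\ref{lem:bulk} and~\ref{lem:d21-products}(i), this shows that $B_{21}\sqcup M_{21}$ is admissible. It has $27720+3840$ members, and hence
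\begin{equation}
  \tau_{21}\geq31560.
  \label{eq:d21-bound}
\end{equation}

\section{The case of $d=19$}
\label{sec:d19}

Fix an octad $O=I\sqcup J$ with $I=\{1,2,3,4\}$, and let $X=\Omega\setminus O$, so that $|X|=16$. By (G3), we may also fix a four-element set $T\subset X$ such that $T\cup I$ is an octad. We work in the hyperplane
\[
  \{x\in\mathbb R^{X\cup I}\mid x_1+x_2+x_3+x_4=0\}=\mathbb R^X\oplus\mathbb R^3.
\]
Coordinates in the factor $\mathbb R^3$ refer to the orthonormal basis
\[
  \tfrac12(1,1,-1,-1),\qquad\tfrac12(1,-1,1,-1),\qquad\tfrac12(1,-1,-1,1).
\]
In these coordinates, the twelve \emph{roots} $r=e_i-e_j$, with $i\neq j$ in $I$, are the permutations of $(\pm1,\pm1,0)$.

Let $B_{19}$ consist of the following vectors of $B(X\cup I)$, which we count using (G3):
\begin{itemize}
\item[(B1)] the $480$ vectors $\pm2e_i\pm2e_j$ with $i,j\in X$;
\item[(B2)] the $30\cdot128=3840$ octad vectors supported in $X$;
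\item[(B3)] the $12\cdot16\cdot32=6144$ octad vectors $(u,r)$, where $r$ is a root and $u$ has six nonzero entries;
\item[(B4)] the $12$ vectors $(0,2r)$, where $r$ is a root.
\end{itemize}
Thus $|B_{19}|=10476$. The hyperplane contains $192$ further vectors of $B(X\cup I)$, supported on octads containing $I$. Of these we keep only the set $F_{19}$ of the eight octad vectors on $T\cup I$ that equal $(1,-1,-1,1)$ on $I$. Their component in $\mathbb R^3$ is $(0,0,2)$. By Lemma~\ref{lem:bulk}, $B_{19}\sqcup F_{19}$ is admissible.

\subsection{The deformation}

For $c\in\mathcal G$, let $s(c)$ be the orthogonal projection of $\sigma(c)$ to the factor $\mathbb R^3$. It depends only on $c\cap I$, and it vanishes when $c\cap I$ is $\varnothing$ or $I$. The six two-element subsets of $I$ give the vertices $(\pm2,0,0)$, $(0,\pm2,0)$, $(0,0,\pm2)$ of an octahedron. The eight subsets of odd size give the vertices $(\pm1,\pm1,\pm1)$ of a cube.

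Fix $j_0\in J$ and put
\[
  \mathcal C=\{c\in\mathcal G\mid j_0\notin c,\ s(c)\neq0\}.
\]
The $2048$ words avoiding $j_0$ form the code used by Cohn and Li in dimension $20$. By (G3), it contains octads meeting $O$ in $\{i,j\}$ for any $i\in I$ and $j\in J\setminus\{j_0\}$. The linear map $c\mapsto c\cap I$ on this code is therefore onto, with fibers of size $128$. It follows that
\[
  |\mathcal C|=14\cdot128=1792.
\]

\begin{lemma}
\label{lem:d19-distances}
Let $c,c'\in\mathcal C$ be distinct, and let $A=(c+c')\cap X$.
\begin{enumerate}
\item[(i)] We have $|A|\geq4$.
\item[(ii)] If $s(c)=s(c')$, then $|A|\geq6$ and $|A\setminus T|\geq4$.
\item[(iii)] If $s(c)$ is a vertex of the octahedron and $s(c')$ is a vertex of the cube, then $|A\setminus T|\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word $g\in\mathcal G\setminus\{\varnothing,O\}$ has at least four points in $X$. Indeed, $g$ and $g+O$ are nonzero and agree on $X$, and one of them has at most four points in $O$. Now take $g=c+c'$. It is nonzero and avoids $j_0$, which proves (i). Applying the same observation to $g+(T\cup I)$ shows that
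\begin{equation}
  A=T\qquad\text{or}\qquad|A+T|\geq4.
  \label{eq:d19-shift}
\end{equation}
Moreover, $|A\cap T|\equiv|g\cap I|\pmod2$, because $g$ meets $T\cup I$ evenly.

In case (ii), $g\cap O$ is a subset of $J\setminus\{j_0\}$ of even size, so $|g\cap O|\leq2$ and $|A|\geq6$. The number $|A\cap T|$ is even. If it is at most $2$, then $|A\setminus T|\geq4$. If it is $4$, the same conclusion follows from~\eqref{eq:d19-shift}.

In case (iii), $|A\cap T|$ is odd. If it is $1$, use (i). If it is $3$, use~\eqref{eq:d19-shift}.
\end{proof}

To each $c\in\mathcal C$ we attach the vector
\begin{equation}
  x(c)=\bigl((y_i\,\sigma(c)_i)_{i\in X},\ z\bigr)\in\mathbb R^X\oplus\mathbb R^3,
  \label{eq:d19-vector}
\end{equation}
where the weights $y_i$ and the component $z$ depend on $s(c)$ as in Table~\ref{tab:d19-types}. The constants in the table are
\[
  \alpha=0.6285,\qquad\beta=0.514,\qquad
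  \rho=\sqrt{\tfrac83-0.055^2},\qquad\zeta=\sqrt{\tfrac8{27}}.
\]
Let $M_{19}=\{x(c)\mid c\in\mathcal C\}$.

\begin{table}[htbp]
\centering
\caption{The five types of vectors in $M_{19}$: north, upper, equatorial, lower, and south. Here $\varepsilon,\delta\in\{\pm1\}$, and all decimals are exact.}
\label{tab:d19-types}
\begin{tabular}{cllll}
\toprule
Type & $s(c)$ & Weights $y_i$ & $z$ & $\|x(c)\|^2$\\
\midrule
$\mathsf N$ & $(0,0,2)$ & $\alpha$ off $T$, $\beta$ on $T$ & $(0,0,1.486)$ & $8.005127$\\
$\mathsf U$ & $(\varepsilon,\delta,1)$ & $0.66$ & $(0.6\varepsilon,0.6\delta,0.56)$ & $8.0032$\\
$\mathsf E$ & $(2\varepsilon,0,0)$ & $1/\sqrt3$ & $(\varepsilon\rho,0,-0.055)$ & $8$\\
$\mathsf E$ & $(0,2\varepsilon,0)$ & $1/\sqrt3$ & $(0,\varepsilon\rho,-0.055)$ & $8$\\
$\mathsf L$ & $(\varepsilon,\delta,-1)$ & $2/3$ & $(\varepsilon\zeta,\delta\zeta,-\zeta)$ & $8$\\
$\mathsf S$ & $(0,0,-2)$ & $1/\sqrt3$ & $(0,0,-\sqrt{8/3})$ & $8$\\
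\bottomrule
\end{tabular}
\end{table}

The choices have a simple explanation. If all weights were equal and $z$ pointed along $s(c)$, two words at distance $4$ on $X$ would need directions at least $60^\circ$ apart. Neighboring vertices of the cube and the octahedron are only about $54.7^\circ$ apart. We compensate by making $z$ short over the cube and long over the octahedron, at the cost of the vectors on octads containing $I$. The small asymmetry between the upper and lower types recovers the eight vectors of $F_{19}$.

\subsection{Inner-product bounds}

The numerical estimates below use only
\[
  1/\sqrt3<0.57736,\qquad\rho<1.6321,\qquad\zeta<0.54434,\qquad\sqrt{8/3}<1.633.
\]

\begin{lemma}
\label{lem:d19-bulk}
Every vector of $M_{19}$ has inner product at most $4$ with every vector of $B_{19}\sqcup F_{19}$.
\end{lemma}

\begin{proof}
Let $a\leq\frac23$ be the largest weight of $x(c)$. For (B1), the inner product is at most $4a$. For (B2) and (B3), the supporting octad meets both $T\cup I$ and $I$ evenly. Its part in $X$ therefore meets $T$ evenly, and Lemma~\ref{lem:diagonal} is available with $D=T$. With the parity rule, it gives the bound $6a\leq4$ for (B2).

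Let $(u,r)$ be as in (B3), with $r=e_i-e_j$. Then $r^\top s(c)=\sigma(c)_i-\sigma(c)_j$. If this is positive, $\sigma(c)$ agrees with $r$ at both $i$ and $j$. The disagreement given by the parity rule then lies in $X$, and the inner product is at most $4a+r^\top z$. Otherwise we use the trivial bound $6a+r^\top z$. Let $p$ be the maximum of $r^\top z$ over roots with $r^\top s(c)>0$, and let $q$ be its maximum over the other roots. Table~\ref{tab:d19-types} gives
\[
\begin{array}{c|ccccc}
 & \mathsf N & \mathsf U & \mathsf E & \mathsf L & \mathsf S\\
\hline
 p & 1.486 & 1.2 & \rho+0.055 & 2\zeta & \sqrt{8/3}\\
 q & 0 & 0.04 & 0.055 & 0 & 0\\
 4a+p & 4 & 3.84 & <3.997 & <3.756 & <3.943\\
 6a+q & 3.771 & 4 & <3.520 & 4 & <3.465
\end{array}
\]
This settles (B3). For (B4), the inner product is at most $2\max(p,q)<3.38$.

Finally, take a vector of $F_{19}$. If $x(c)$ has type $\mathsf N$, then $\sigma(c)$ agrees with this vector on $I$, so it disagrees somewhere on $T$. The inner product is at most $2\beta+2\cdot1.486=4$. For the other types it is at most $4a+2z_3\leq\frac83+1.12<4$.
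\end{proof}

\begin{lemma}
\label{lem:d19-block}
If $c,c'\in\mathcal C$ are distinct, then $x(c)^\top x(c')\leq4$.
\end{lemma}

\begin{proof}
Let $A=(c+c')\cap X$, and let primes denote the data of $x(c')$. Then
\begin{equation}
  x(c)^\top x(c')=\sum_{i\in X}y_iy_i'-2\sum_{i\in A}y_iy_i'+z^\top z'.
  \label{eq:d19-product}
\end{equation}

Suppose first that $s(c)=s(c')$, and apply Lemma~\ref{lem:d19-distances}(ii). For type $\mathsf N$, the inner product is at most
\[
  8.005127-2(4\alpha^2+2\beta^2)<3.79.
\]
For the other types, the weights have a constant value $a$, and the inner product is at most $4a^2+\|z\|^2$. This equals $2.776$ for $\mathsf U$, $\frac83$ for $\mathsf L$, and $4$ for $\mathsf E$ and $\mathsf S$.

Now suppose that $s(c)\neq s(c')$. If neither vector has type $\mathsf N$, their weights are constants $a,a'$. By Lemma~\ref{lem:d19-distances}(i), the inner product is then at most
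\[
  8aa'+z^\top z'.
\]
If $x(c)$ has type $\mathsf N$, then $x(c')$ has a constant weight $a'$, and $\sum_{i\in X}y_i=12\alpha+4\beta$. Part (i) gives $\sum_{i\in A}y_i\geq4\beta$, so the inner product is at most
\[
  (12\alpha-4\beta)a'+z^\top z'.
\]
When in addition $x(c')$ has type $\mathsf U$ or $\mathsf L$, parts (i) and (iii) give $\sum_{i\in A}y_i\geq3\alpha+\beta$, and the bound improves to
\[
  (6\alpha+2\beta)a'+z^\top z'.
\]
Table~\ref{tab:d19-products} evaluates these bounds for every pair of types that can occur with $s(c)\neq s(c')$. In each row, $z^\top z'$ is replaced by its largest value, or omitted if that value is negative. All entries are below $4$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Upper bounds for $x(c)^\top x(c')$ when $s(c)\neq s(c')$.}
\label{tab:d19-products}
\begin{tabular}{lll}
\toprule
Pair of types & Bound & At most\\
\midrule
$\mathsf N,\mathsf U$ & $0.66(6\alpha+2\beta)+0.56\cdot1.486$ & $3.9995$\\
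$\mathsf N,\mathsf L$ & $\frac23(6\alpha+2\beta)$ & $3.200$\\
$\mathsf N,\mathsf E$ and $\mathsf N,\mathsf S$ & $(12\alpha-4\beta)/\sqrt3$ & $3.168$\\
$\mathsf U,\mathsf U$ & $8\cdot0.66^2+0.56^2$ & $3.799$\\
$\mathsf U,\mathsf E$ & $5.28/\sqrt3+0.6\rho-0.56\cdot0.055$ & $3.997$\\
$\mathsf U,\mathsf L$ & $3.52+0.64\zeta$ & $3.869$\\
$\mathsf U,\mathsf S$ & $5.28/\sqrt3$ & $3.049$\\
$\mathsf E,\mathsf E$ & $8/3+0.055^2$ & $2.670$\\
$\mathsf E,\mathsf L$ & $16/(3\sqrt3)+\zeta(\rho+0.055)$ & $3.998$\\
$\mathsf E,\mathsf S$ & $8/3+0.055\sqrt{8/3}$ & $2.757$\\
$\mathsf L,\mathsf L$ & $32/9+8/27$ & $3.852$\\
$\mathsf L,\mathsf S$ & $16/(3\sqrt3)+8/9$ & $3.969$\\
\bottomrule
\end{tabular}
\end{table}

All squared norms in Table~\ref{tab:d19-types} are at least $8$. By Lemmas~\ref{lem:bulk}, \ref{lem:d19-bulk}, and~\ref{lem:d19-block}, the family $B_{19}\sqcup F_{19}\sqcup M_{19}$ is therefore admissible. It lies in a space of dimension $19$ and has $10476+8+1792$ members, and hence
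\begin{equation}
  \tau_{19}\geq12276.
  \label{eq:d19-bound}
\end{equation}

\end{document}
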